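\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Instantons and amphichiral slice disks]{An instanton obstruction to equivariantly slicing strongly negative amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a strongly negative amphichiral ribbon knot with trivial Alexander polynomial which is equivariantly slice topologically but not smoothly. This answers a question of Boyle and Chen with an example on which every non-equivariant concordance invariant vanishes. The main ingredient is that the mod 2 count of flat $SU(2)$ connections on a homology cobordism, defined by perturbing the anti-self-duality equation, does not depend on the orientation. We also obtain an orientation-reversing symmetry of a homology sphere which extends over no homology ball, although its square does.
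\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma$ be the point reflection $p\mapsto -p$ of $S^3=\R^3\cup\{\infty\}$. A knot $K$ is \emph{strongly negative amphichiral} if it is invariant under $\sigma$ and passes through both fixed points. For example, take any knot $J$, tie it into the positive half of a coordinate axis, and tie its image under $\sigma$ into the negative half. The result is the ribbon knot $J\#-J$.

\begin{definition}
The pair $(K,\sigma)$ is \emph{smoothly equivariantly slice} if $\sigma$ extends to a smooth involution of $B^4$ preserving a smooth slice disk for $K$. It is \emph{topologically equivariantly slice} if the same holds with a locally linear involution and a locally flat disk.
\end{definition}

Boyle and Issa \cite{BI} found slice knots which are not equivariantly slice. Their obstructions, including the one from Donaldson's theorem, show that no admissible metabolizer for the double branched cover is preserved by the symmetry. They therefore vanish when the Alexander polynomial $\Delta_K$ is trivial. In that case Boyle and Chen \cite{BC} proved that $K$ is always topologically equivariantly slice (see also \cite{BCC}), and they asked whether it can fail to be so smoothly \cite[Question 1.4]{BC}. We show that it can, even when $K$ is ribbon.

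\begin{theorem}\label{thm:main}
There is a knot $J\subset S^3$ with $\Delta_J=1$ for which the strongly negative amphichiral ribbon knot $K=J\#-J$ has the following properties.
\begin{enumerate}
\item $K$ bounds a locally flat disk invariant under the linear involution of $B^4$.
\item If $D$ is a smooth slice disk for $K$ in a $\Z/2$-homology ball $B$, then no diffeomorphism of $(B,D)$ restricts to $\sigma$.
\end{enumerate}
\end{theorem}

For orientation-preserving symmetries, smooth obstructions come from the action on Floer homology; see for example \cite{LRS,DHM,ADMT}. An orientation-reversing symmetry exchanges the anti-self-dual and self-dual equations. It only identifies the invariants of a 4-manifold $W$ with those of $-W$, and these are in general unrelated. The classical exotic orientation-reversing involutions \cite{CS,FS81} are instead detected by invariants of Rokhlin type.

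The two equations do share their solutions of energy zero, namely the flat connections. The space of these can be very singular, and the two equations perturb it in different ways. Our second theorem says that the resulting counts nevertheless agree mod 2. Recall that a flat connection $\alpha$ on a 3-manifold $Y$ is \emph{non-degenerate} if $H^1(Y;\ad\alpha)=0$.

\begin{theorem}\label{thm:count}
Let $W$ be a smooth $\Z/2$-homology cobordism between integer homology spheres $Y$ and $Y'$. Let $\alpha$ and $\alpha'$ be irreducible non-degenerate flat $SU(2)$ connections on $Y$ and $Y'$ with the same adjoint $\rho$-invariant. Let $n(W;\alpha,\alpha')\in\Z/2$ be the count of perturbed instantons of energy zero on $W$ with these limits. Then $n(W;\alpha,\alpha')$ is unchanged when the orientation of $W$ is reversed.
\end{theorem}

The proof uses real analyticity. After resolving singularities, both counts become Stiefel--Whitney numbers of the same line bundle. This is a real version of the formula for a localized Euler class in terms of Segre classes \cite{Ful}. The correction terms from the two index bundles agree because of James's exponent theorem for $S^3$.

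We apply Theorem \ref{thm:count} to the 4-fold branched cover of a slice disk. A symmetry forces a certain sum of counts to be even. An argument in the style of Fintushel--Stern \cite{FS85,FS90} and Furuta \cite{Fur} shows that the same sum is odd. For that step we pass to simpler manifolds by definite cobordisms, as Hedden and Kirk did for Whitehead doubles \cite{HK12}, and we work at the lowest Chern--Simons level, as in \cite{Dae,NST}. The argument also gives an orientation-reversing analog of the strong corks of \cite{LRS}.

\begin{theorem}\label{thm:cork}
There is an integer homology sphere with an orientation-reversing diffeomorphism $\widetilde\sigma$ of order $8$ which does not extend to a diffeomorphism of any $\Z/2$-homology ball, although $\widetilde\sigma^2$ extends over an integer homology ball.
\end{theorem}

\section{Lifting the symmetry to the 4-fold branched cover}

In this section we turn an invariant slice disk into a symmetric homology cobordism. Let $J$ be a knot with $\Delta_J=1$ and let $K=J\#-J$. Write $Y=\Sigma_4(S^3,J)$ for the 4-fold cyclic branched cover, which is an integer homology sphere. We denote the generating deck transformation of each such cover by $\tau$.

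The plane through $0$ perpendicular to the axis is a connected sum sphere for $K$. The map $\sigma$ rotates this sphere by $\pi$ and exchanges its sides. Thus $\sigma$ has a lift $\widetilde\sigma$ to $\Sigma_4(S^3,K)=Y\#-Y$ which rotates the lifted sphere by $\pi/4$ and exchanges the summands. This lift satisfies $\widetilde\sigma^2=\tau$.

\begin{proposition}\label{prop:lift}
\begin{enumerate}
\item If $\sigma$ extends to a diffeomorphism of a pair $(B,D)$ as in Theorem \ref{thm:main}, then $\widetilde\sigma$ extends to a diffeomorphism of a $\Z/2$-homology ball.
\item If $\widetilde\sigma$ extends to a diffeomorphism of a $\Z/2$-homology ball, then there is a $\Z/2$-homology cobordism $W$ from $Y$ to $Y$ with an orientation-reversing diffeomorphism $f$. It maps the incoming end to the outgoing end by the identity, and the outgoing end to the incoming end by $\tau$.
\end{enumerate}
\end{proposition}

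\begin{proof}
For (1), isotope the extension rel boundary so that it is a fiberwise isometry on a tubular neighborhood of $D$. It preserves the class of the meridian, so it lifts smoothly to $\Sigma_4(B,D)$, and one lift restricts to $\widetilde\sigma$. This cover is a $\Z/2$-homology ball because $4$ is a power of $2$ \cite{CG}.

For (2), attach a 3-handle along the connected sum sphere. The diffeomorphism is linear near this sphere, so it extends over the handle. Orient the result so that the first summand $Y$ is incoming, and use $\widetilde\sigma$ to identify the other end with $Y$.
\end{proof}

\begin{corollary}\label{cor:even}
Let $W$ be as in Proposition \ref{prop:lift}(2). Let $\alpha_0$ be an irreducible non-degenerate flat connection on $Y$, and put $\alpha_i=\tau^i_*\alpha_0$ for $i\in\Z/4$. Then $\sum_{j\in\Z/4}n(W;\alpha_0,\alpha_j)=0$.
\end{corollary}

\begin{proof}
Write $a(i,j)=n(W;\alpha_i,\alpha_j)$. The map $f$ carries connections with limits $(\alpha_i,\alpha_j)$ to connections with limits $(\alpha_{j+1},\alpha_i)$, and it reverses the orientation. By Theorem \ref{thm:count}, $a(i,j)=a(j+1,i)$. Applying this twice gives $a(i,j)=a(i+1,j+1)$. Hence $a(0,j)=a(0,-1-j)$, and the involution $j\mapsto-1-j$ of $\Z/4$ has no fixed point.
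\end{proof}

\section{Counting flat connections with both orientations}

In this section we prove Theorem \ref{thm:count}. We refer to \cite{Don02} for instanton theory on manifolds with cylindrical ends.

Attach cylindrical ends to $W$. Let $\mathcal B$ be the space of gauge equivalence classes of $L^2_3$ connections with limits $\alpha,\alpha'$ and with $\int\operatorname{tr}F_A^2=0$. The limits are irreducible and non-degenerate, so no weights are needed, and the Coulomb slices make $\mathcal B$ a real analytic Hilbert manifold. The maps $s_\pm(A)=F_A^\pm$ are analytic Fredholm sections of Hilbert bundles of $L^2_2$ forms. On $\mathcal B$ we have
\begin{equation}\label{eq:energy}
\|F_A^+\|_{L^2}=\|F_A^-\|_{L^2}.
\end{equation}
Both sections therefore vanish exactly on the set $Z$ of flat connections. This is a compact semi-algebraic set, and so a finite polyhedron.

Let $\ind_\pm\in KO(Z)$ be the index bundles of the linearizations of $s_\pm$. Since $\chi(W)=0$, their ranks are $\mp\frac12$ times the signature of $W$ with adjoint coefficients. This signature is zero by \cite{APS}, because $W$ has signature zero and the $\rho$-invariants agree. By definition, $n(W;\alpha,\alpha')$ is the number of zeros mod 2 of a small generic perturbation of $s_+$. It does not depend on the metric or the perturbation. The count for $-W$ is defined in the same way from $s_-$.

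We write $a\asymp b$ if each of $a,b$ is bounded by a constant multiple of the other.

\begin{lemma}\label{lem:norm}
On a neighborhood of $Z$ we have $\|s_+\|\asymp\|s_-\|$.
\end{lemma}

\begin{proof}
The operator $d_A$ has injective symbol on anti-self-dual 2-forms, so
\[
\|F_A^-\|_{L^2_2}\le C\bigl(\|d_AF_A^-\|_{L^2_1}+\|F_A^-\|_{L^2}\bigr),
\]
locally uniformly in $A$. By the Bianchi identity $d_AF_A^-=-d_AF_A^+$. Together with \eqref{eq:energy}, this bounds $\|F_A^-\|_{L^2_2}$ by a multiple of $\|F_A^+\|_{L^2_2}$. The reverse bound is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:index}
The total Stiefel--Whitney class of $\ind_+-\ind_-$ is $1$.
\end{lemma}

\begin{proof}
We may work over one component of $Z$. Normalizing gauge transformations to tend to $1$ on the first end gives a universal $SU(2)$ bundle $\mathbb E$ over $W\times Z$. It is a constant family over the first end. Over the second end it is a constant family tensored with a real line bundle on $Z$. Cap off the ends to form a closed oriented manifold $X=M\cup W\cup M'$, and extend $\mathbb E$ over $M$ and $M'$ by bundles pulled back from $Z$. The family $\ad\mathbb E$ is constant over the caps. By excision, $\ind_+-\ind_-$ agrees, up to sign and a trivial bundle, with the index of the real signature operator of $X$ coupled to $\ad\mathbb E$.

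Let $X^+$ be obtained by collapsing $M$ and $M'$ to two points, the first being the base point. Then $\mathbb E$ is classified by a map $X^+\wedge Z_+\to BSU(2)$. Localize at $2$. The degree one map $X^+\to S^4$ is now a homology equivalence, so the classifying map factors through a map
\[
\varphi\colon S^4\wedge Z_+\to BSU(2),\qquad\text{that is,}\qquad\varphi\colon Z\to\Omega^3S^3 .
\]
Let $V$ be the standard representation of $SU(2)$, and let $v=[V_\R]-4\in KO(BSU(2))$. We use three facts.
\begin{enumerate}
\item $\varphi^*([\ad]-3)=2\varphi^*v$. Indeed, the square in $KO$ of the reduced quaternionic class of $V$ is $([\ad]-3)-2v$, and products of reduced classes vanish on a suspension.
\item The signature operator pushes forward to twice a generator $g$ of $\widetilde{KO}_0(S^4)\cong\Z$. Indeed, $g$ pairs to $\pm4$ with a generator of $\widetilde{KO}{}^0(S^4)$, whereas the index theorem gives $\pm8$ for the signature operator.
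\item At the prime $2$, the fourth power map of $\Omega^3S^3$ is null-homotopic on the identity component. This is the space-level form of James's exponent theorem \cite{Jam}; see \cite[Section 5.2]{Nei}.
\end{enumerate}
By (1) and (2), the index is, up to a trivial bundle, the slant product of $g$ with $4\varphi^*v=(4\varphi)^*v$. By (3), the map $4\varphi\colon Z\to\Omega^3S^3$ is homotopic to a constant. Thus $\ind_+-\ind_-$, which has rank zero, has odd order in $KO(Z)$. Its total Stiefel--Whitney class lies in a 2-group, and so equals $1$.
\end{proof}

The next lemma is where analyticity is used. It fails for smooth maps $e$.

\begin{lemma}\label{lem:degree}
Let $U$ be a real analytic $k$-manifold, and let $e\colon U\to\R^k$ be an analytic map with compact zero set. Let $t$ be a smooth section of a rank $k$ bundle $E\to U$ with $w(E)=1$, and suppose that $|t|\asymp|e|$. Then $e$ and $t$ have the same mod 2 Euler number localized at their common zero set.
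\end{lemma}

\begin{proof}
We may assume $k>0$. A component on which $e$ vanishes identically is closed and contributes $0$ to both numbers, so we discard such components. After shrinking $U$, resolution of singularities \cite{BM} gives a composition of blow-ups $\pi\colon\widetilde U\to U$ such that $|e|^2\circ\pi$ is locally a monomial times a unit. As this function is non-negative, it is locally $y^2$ times a positive unit, where $y$ is a monomial. The local functions $y$ agree up to units, so they define a section $y$ of a real line bundle $L\to\widetilde U$.

A smooth function bounded by a multiple of $|y|$ is $y$ times a smooth function. Hence locally $\pi^*t=y\,t'$, and $t'$ is nowhere zero because $|\pi^*t|\asymp|y|$. The sections $t'$ define an embedding $L\subset\pi^*E$ which takes $y$ to $\pi^*t$. The localized Euler class of $\pi^*t$ is therefore
\[
e(L,y)\smile w_{k-1}(\pi^*E/L)=e(L,y)\smile w_1(L)^{k-1}\in H^k_c(\widetilde U;\Z/2),
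\]
where $e(L,y)$ is the localized Euler class of $y$ and we used $w(E)=1$. The same formula holds for $\pi^*e$. Finally, $\pi$ is proper and has degree one mod 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Holonomy perturbations depend analytically on the connection, and they span the cokernel of the linearization of $s_+$ at every irreducible connection \cite{Don87,Don02}. Since $Z$ is compact, finitely many of them suffice along $Z$. Assemble these into a bundle map $\Psi$ from the trivial bundle $\R^k$. On $\mathcal B\times\R^k$ consider the sections
\[
S_+(A,e)=(s_+(A)-\Psi_Ae,\ e),\qquad S_-(A,e)=(s_-(A),\ e).
\]
They have the same zero set, counts and index bundles as $s_\pm$. By Lemma \ref{lem:norm}, $\|S_+\|\asymp\|S_-\|$ near $Z$.

Near $Z$, the first component of $S_+$ vanishes transversally on an analytic $k$-manifold $U$. The count for $s_+$ is the localized Euler number of $e\colon U\to\R^k$, and $\ind_+=[TU]-k$ on $Z$. Choose a smooth tubular neighborhood of $U$, with points $(u,\nu)$ where $\nu$ is normal to $U$ at $u$. The first component of $S_+$ has norm $\asymp\|\nu\|$, and the second is $e(u)+O(\|\nu\|)$. Thus
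\begin{equation}\label{eq:tube}
\|S_-(u,\nu)\|\asymp\|S_+(u,\nu)\|\asymp|e(u)|+\|\nu\| .
\end{equation}
In particular, along $Z$ the normal derivative of $S_-$ is injective, with closed image of finite codimension. Choose a smooth complement $E$ to its image near $Z$. By the implicit function theorem there is a unique small $\nu(u)$ for which $t(u)=S_-(u,\nu(u))$ lies in $E$, and
\[
\|\nu(u)\|\le C\|S_-(u,0)\|\le C'|e(u)| .
\]
The section $t$ is a finite-dimensional reduction of $S_-$. So its localized Euler number is the count for $s_-$, and $\ind_-=[TU]-[E]$ on $Z$. By \eqref{eq:tube} we have $|t|\asymp|e|$. By Lemma \ref{lem:index}, $w(E)=1$ on $Z$, and hence on a neighborhood of $Z$ in $U$. Now apply Lemma \ref{lem:degree}.
\end{proof}

\section{A knot with trivial Alexander polynomial}

In this section we construct $J$ by twisting a cable of the trefoil. We then place its branched cover between two graph manifolds using definite cobordisms.

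Let $T$ be the left-handed trefoil, with exterior $E$, meridian $m$ and longitude $\lambda$. Let $J_0$ be its $(4,-1)$-cable, lying in the solid torus $S^3\setminus E$. Put $A=(1-t^4)(1-t^{-4})$, so that $\Delta_{J_0}(t)=\Delta_T(t^4)=1-A$.

For a framed knot $u\subset S^3\setminus J_0$ with $\lk(u,J_0)=0$, let $\ell(u)\in\mathbb Q(t)$ be its equivariant self-linking number in the infinite cyclic cover. Adding a positive twist to the framing adds $1$ to $\ell(u)$. If $u$ is unknotted with framing $+1$, then surgery on $u$ turns $J_0$ into a knot with Alexander polynomial $\Delta_{J_0}\cdot\ell(u)$; see \cite{KY}.

Given disjoint framed knots $u,v$ joined by an arc, plumb their framing annuli together along the arc. Let $[u,v]$ be the boundary of the resulting genus one surface, with the surface framing. It represents a commutator of $u$ and $v$, and it has two further properties.
\begin{enumerate}
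\item[(a)] Suppose that $u$ or $v$ bounds a disk which induces its framing and whose interior misses $u$, $v$ and the arc. Compressing the surface shows that $[u,v]$ also bounds a disk inducing its framing.
\item[(b)] If $\lk(u,J_0)=0$ and $\lk(v,J_0)=\pm4$, then $\ell([u,v])=A\,\ell(u)$. Indeed, cutting the surface along $u$ gives a pair of pants. It lifts to a framed homology from a lift of $[u,v]$ to $(1-t^{\pm4})$ times a lift of $u$.
\end{enumerate}

We use the following framed curves.
\begin{itemize}
\item $c\subset E$ is a crossing circle on which $+1$-surgery unknots $T$. The curve $g$ is its $+1$-framed push-off, framed by the boundary torus of a neighborhood of $c$.
\item $s\subset E$ is the curve $\lambda^3m^{-1}$ on a torus parallel and close to $\partial E$, framed by that torus.
\item $v$ is a $0$-framed unknot with $\lk(v,J_0)=4$. It lies in a small ball $B_0\subset S^3\setminus E$ which meets $J_0$ in a trivial arc.
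\item $x\subset E$ is $[g,s]$, with one positive twist added to its framing.
\item $\gamma$ is $[x,v]$, with one positive twist added to its framing.
\end{itemize}
We choose the two joining arcs to miss $J_0$, a neighborhood of $c$, the product annulus from $s$ to $\partial E$, and the interior of a disk in $B_0$ bounded by $v$. The second arc also misses the interior of the surface bounded by $x$.

By (a), $\gamma$ is a $+1$-framed unknot in $S^3$. \emph{Let $J\subset S^3$ be the knot obtained from $J_0$ by surgery on $\gamma$.}

\begin{lemma}\label{lem:alex}
The Alexander polynomial of $J$ is $1$.
\end{lemma}

\begin{proof}
Surgery on $c$ turns $J_0$ into the $(4,-1)$-cable of the unknot, which is trivial. Hence $\ell(g)=1/(1-A)$. By (b), $\ell(x)=1+A/(1-A)=1/(1-A)$, and in the same way $\ell(\gamma)=1/(1-A)$. Thus $\Delta_J=(1-A)\,\ell(\gamma)=1$.
\end{proof}

Let $Y=\Sigma_4(S^3,J)$ and $Y_0=\Sigma_4(S^3,J_0)$. Then
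\[
Y_0=N\cup E_0\cup E_1\cup E_2\cup E_3,
\]
where the $E_i$ are copies of $E$, permuted cyclically by $\tau$. The cable space has regular fiber $h=\lambda^4m^{-1}$, and the cover unwraps its singular fiber. The lifted meridian of $J_0$ meets $h$ once, so $N$ is a circle bundle over a four-holed sphere. Each $\lambda_i$ meets $h$ once. A lifted Seifert surface shows that $\sum\lambda_i$ is homologous to the branch curve, and hence to $h$. Therefore
\begin{equation}\label{eq:N}
\pi_1(N)=\langle\lambda_0,\dots,\lambda_3,h\mid h\text{ central},\ \lambda_0\lambda_1\lambda_2\lambda_3=h\rangle,\qquad m_i=\lambda_i^4h^{-1}.
\end{equation}

Each of our framed curves has four lifts to $Y_0$, which we indicate by subscripts. Surgery on $c_1,c_2,c_3$ replaces $E_1,E_2,E_3$ by unknot exteriors. By \eqref{eq:N}, the complement of $E_0$ then becomes a solid torus with meridian $\lambda_0^3m_0^{-1}$. So the resulting manifold is
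\[
P=S^3_{-1/3}(T)=\Sigma(2,3,17).
\]

The manifold $Y$ is $+1$-surgery on $\gamma_0,\dots,\gamma_3\subset Y_0$. The surface bounded by $\gamma$ lifts to four disjoint surfaces $F_i$ with spines $x_i\cup v_i$. The $v_i$ lie in the ball $\widetilde B_0$ covering $B_0$, so the $\gamma_i$ are null-homotopic. Let $V_+$ be the trace of this surgery with its orientation reversed. It is a negative definite cobordism from $Y$ to $Y_0$, and $\pi_1(V_+)=\pi_1(Y_0)$.

\begin{lemma}\label{lem:local}
In $P$, the framed link $\gamma_0\cup\dots\cup\gamma_3$ is isotopic into a ball. Surgery on it gives $P\#Q$, where $Q$ is a homology sphere bounding a negative definite 2-handlebody.
\end{lemma}

\begin{proof}
For $i\ne0$, the curve $g_i$ bounds a meridian disk of the solid torus glued in along $c_i$. By (a), $x_i$ is then a $+1$-framed unknot whose spanning disk misses everything else. Shrink it and pull it along its arc into $\widetilde B_0$.

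The solid torus $P\setminus E_0$ now meets the link only in $\widetilde B_0$ and along one arc from $\widetilde B_0$ to $\partial E_0$. So $s_0$ bounds a disk missing the ball and the arc. By (a), we can pull $x_0$ into $\widetilde B_0$ as well.

Each $\gamma_i$ is now $[u_i,v_i]$ for a small $+1$-framed unknot $u_i$. This is a Whitehead curve in a solid torus neighborhood of $v_i$. Surgery on it with framing $+1$ turns that solid torus into the exterior of the trefoil or of the figure-eight knot. The computation in (b) gives the Alexander polynomial $1+(1-t)(1-t^{-1})$, so it is the figure-eight knot. That knot is amphichiral and invertible, so the same manifold, rel boundary, results from $-1$-surgery on the mirror Whitehead curve. Hence $Q$ is surgery on a link in $S^3$ with linking matrix $-I$.
\end{proof}

By Lemma \ref{lem:local}, $+1$-surgery on $c_1,c_2,c_3\subset Y$ gives $P\#Q$. The trace is positive definite, since the $c_i$ have linking number zero with each other and with the $\gamma_j$. Let $V_-$ be the cobordism from $P$ to $P\#Q$ given by the 2-handlebody of Lemma \ref{lem:local}, followed by this trace with its orientation reversed. We have obtained negative definite cobordisms
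\[
P\xrightarrow{\ V_-\ }Y\xrightarrow{\ V_+\ }Y_0
\]
with $H_1(V_\pm;\Z)=0$. The first is built from $P\times I$ by attaching 2-handles.

\section{Flat connections of small Chern--Simons invariant}

In this section we find the flat connections to which Corollary \ref{cor:even} will be applied. Energy is measured in units of $c_2$. We normalize $\cs\in\R/\Z$ so that an instanton on a cylinder from $\beta$ to the trivial connection $\theta$ has energy congruent to $\cs(\beta)$. Put $r=1/408$.

\begin{proposition}\label{prop:cs}
There is exactly one non-trivial flat $SU(2)$ connection $\alpha$ on $P$ with $\cs\in[0,r]$, and there are exactly four on $Y_0$. All five have $\cs=r$. The four on $Y_0$ are $\beta_i=\tau^i_*\beta_0$, where $\beta_0$ agrees with $\alpha$ on $E_0$ and is abelian on the complement of $E_0$.
\end{proposition}

\begin{proof}
We use the formula of Kirk and Klassen \cite{KK}. Take a representation of a 3-manifold bounded by tori. On each torus choose $(a,b)\in\R^2$ so that $m$ and $\lambda$ have eigenvalues $e^{2\pi ia}$ and $e^{2\pi ib}$ on a common eigenvector. To these data one associates $z\in\R/\Z$, which is zero for the trivial representation with $(a,b)=0$. Along a path, $z$ changes by the sum over the tori of $\int(a\,db-b\,da)$. Replacing $(a,b)$ by $(a+1,b)$, $(a,b+1)$ or $(-a,-b)$ adds $b$, $-a$ or $0$ to $z$. Up to a universal sign, $\cs$ of a closed manifold is the difference of the values of $z$ on the two sides of the tori.

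On $E_i$, an abelian representation has $b_i=0$ and $z=0$. The irreducible representations form one arc, which limits on an abelian one and is given by
\[
b_i=6a_i-\epsilon_i/2,\qquad \epsilon_i=\pm1,\qquad \tfrac1{12}<\epsilon_ia_i<\tfrac5{12}.
\]
On this arc $z=\epsilon_ib_i/12$.

Consider a representation of $\pi_1(Y_0)$ which is irreducible on exactly $j$ of the $E_i$. Let $e^{2\pi iw}$ be the eigenvalue of $h$. For these $j$ indices, \eqref{eq:N} gives integers $k_i=a_i-(4b_i-w)$. Put $n_i=\epsilon_i-12k_i$. Then
\[
n_i\equiv\pm1\pmod{12},\qquad b_i=\frac{n_i+12w}{46}.
\]
In the coordinates $(4b_i-w,b_i)$, the piece $E_i$ has $z=(\epsilon_i/12-k_i)b_i=n_ib_i/12$. We will use that every integer prime to $6$ has square congruent to $1$ mod $24$. Note also that $552r=23/17$.

\emph{Case 1: the representation is abelian on $N$.} We may take $w=\sum b_i$. Then $z=0$ on $N$, by integrating along a ray. With $S=\sum n_i$ we get $w=S/(46-12j)$, and
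\begin{equation}\label{eq:cs}
\cs=\frac1{552}\Bigl(\sum n_i^2+\frac{6S^2}{23-6j}\Bigr).
\end{equation}
If $j=0$, the representation is trivial.

If $j=1$, we may conjugate so that $\epsilon=1$. Then $b=n/34$ lies in $(0,2)$, so $n\in\{1,13,25,37,49,61\}$. The corresponding values of $408\cs=n^2$ are $1,169,217,145,361,49$ mod $408$. For the index $i=0$, these six representations correspond to the six irreducible representations of $\pi_1(P)$, which have the same invariants. This also fixes the universal sign. With the opposite sign every value on $P$ would exceed $r$, whereas $P$ has a flat connection with $\cs\in(0,r]$; see \cite{FS90} or the first paragraph of Section \ref{sec:odd}.

For $j\ge2$ we reduce \eqref{eq:cs} mod $24$, using $S\equiv j$ mod $2$.
\[
\begin{array}{c|c|c|c}
j & d & d\cdot\cs \bmod 24 & d\cdot r\\ \hline
2 & 11\cdot552 & 22 & <15\\
3 & 5\cdot552 & 21 & <7\\
4 & 552 & 4 & <2
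\end{array}
\]
In each row $d\cdot\cs$ is an integer and $24$ divides $d$. So $\cs\notin[0,r]$.

\emph{Case 2: the representation is non-abelian on $N$.} Then $h$ maps to $\pm1$, so we may take $w\in\{0,\frac12\}$. At least two of the $\lambda_i$ are non-central, so $j\ge2$. The representations of $\pi_1(N)$ with this value of $h$ form a copy of $SU(2)^3$. Integrating from an abelian one gives $z=-w(\sum b_i-w)$ on $N$. This expression is consistent with each change of coordinates that preserves $a_i=4b_i-w$. Hence
\[
\cs=\frac1{552}\sum(n_i+12w)^2-w^2 .
\]
Each $n_i+12w$ is prime to $6$. So $552\cs$ is congruent to $j$ or $j+6$ mod $24$, and again $\cs\notin[0,r]$.
\end{proof}

Each $\beta_i$ extends uniquely over $V_+$. Let $\alpha_i$ be the restriction of this extension to $Y$, so that $\alpha_i=\tau^i_*\alpha_0$. It is irreducible, because $\pi_1(Y)\to\pi_1(V_+)$ is onto.

\begin{lemma}\label{lem:regular}
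\begin{enumerate}
\item The connections $\beta_i$ and $\alpha_i$ are non-degenerate. The flat extension of $\beta_i$ over $V_+$ is a regular instanton of index zero.
\item The connection $\alpha$ has a unique flat extension over $V_-$, and this restricts to $\alpha_0$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may take $i=0$. On the homology solid torus $Y_0\setminus E_0$ we have $\ad\beta_0=\R\oplus\mathbb C$. The elements $h$ and $m_1,m_2,m_3$ act on $\mathbb C$ by primitive $17$th roots of unity, which are not roots of $\Delta_T$. So the summand $\mathbb C$ has no cohomology on $N$, on the tori, or on $E_1,E_2,E_3$. The Mayer--Vietoris sequence then gives $H^*(Y_0;\ad\beta_0)\cong H^*(P;\ad\alpha)$. This group vanishes, because $P$ is a Seifert homology sphere with three singular fibers \cite{FS90}.

Next, $\beta_0$ is trivial on each surface $F_j$. Indeed, $v_j$ is null-homotopic, $x_0$ is a commutator with $s_0$ and $\alpha(s_0)=1$, and $\beta_0$ is abelian on the other $E_j$. The twisted homology of $V_+$ is concentrated in degree two. It has a basis given by the disjoint capped-off surfaces $F_j$ with parallel coefficients, and in this basis the intersection form is $-I$. Since the form is non-degenerate, $H^*(Y;\ad\alpha_0)=0$. Since it is negative definite and $H^1(V_+;\ad)=0$, the flat connection is regular of index zero.

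For (2), uniqueness holds because $\pi_1(P)\to\pi_1(V_-)$ is onto. The curves $c_1,c_2,c_3$ are null-homologous in pieces on which $\beta_0$ is abelian, so $\alpha_0$ extends over the trace of surgery on them. By Lemma \ref{lem:local}, the resulting connection on $P\#Q$ is $\alpha\#\theta$. This extends over the rest of $V_-$ and restricts to $\alpha$ on $P$.
\end{proof}

\section{An obstruction from instantons}\label{sec:odd}

In this section we show that the sum in Corollary \ref{cor:even} is odd. We first recall the moduli space of Fintushel and Stern \cite{FS85,FS90}; see also \cite{Fur,HK11} for cylindrical ends. Let $C$ be the mapping cylinder of the Seifert fibration of $P$. It is a negative definite orbifold with boundary $P$. Its orbifold line bundles are generated by a line bundle $L$ with $c_1(L)^2=-1/102$. Let $V$ be a negative definite cobordism from $P$ to a homology sphere, with $H_1(V;\Z/2)=0$. Extend the $SO(3)$ bundle $L\oplus\R$ trivially over $X=C\cup V$, and attach a cylindrical end. The instantons on this bundle with trivial limit have energy $r=\frac1{4\cdot102}$. Their moduli space $\mathcal M$ has formal dimension $R(2,3,17)=1$. The reducible instantons correspond to the classes $c_1(L)+\xi$ with $\xi\in H^2(V;\Z)$ torsion, so there are an odd number of them. After a small perturbation, $\mathcal M$ is a 1-manifold whose boundary consists of the reducibles. A bubble costs energy at least $1/17>r$, so none can form. Hence $\mathcal M$ has an odd number of ends, and at each of them energy escapes down the cylinder.

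\begin{proposition}\label{prop:odd}
For every $\Z/2$-homology cobordism $W$ from $Y$ to $Y$,
\[
\sum_{j\in\Z/4}n(W;\alpha_0,\alpha_j)=1 .
\]
\end{proposition}

\begin{proof}
Take $V=V_-\cup W\cup V_+$, so that the end of $X$ is modeled on $Y_0$. By Proposition \ref{prop:cs}, a non-constant instanton on $\R\times Y_0$ which ends at $\theta$ and has energy at most $r$ must start at some $\beta_j$. It then has energy exactly $r$. So the limit at each end of $\mathcal M$ consists of one such trajectory and a flat connection on $X$ with limit $\beta_j$. All other critical values lie outside $[0,r]$. The same description therefore holds after small holonomy perturbations, which we take to vanish near $\theta$ and the $\beta_j$. Since $\beta_j$ is irreducible and non-degenerate, the gluing theorem \cite[Chapter 4]{Don02} gives
\begin{equation}\label{eq:ends}
\sum_j\delta_j\,N_j\equiv1\pmod2 .
\end{equation}
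Here $\delta_j$ counts the isolated trajectories of energy $r$ from $\beta_j$ to $\theta$. The number $N_j$ counts the perturbed flat connections on $X$ with limit $\beta_j$, and is zero unless their index is zero. There are no intermediate critical values, so $\delta_j$ mod $2$ does not depend on the metric or the perturbation. Applying $\tau$ shows that it does not depend on $j$. Thus $\sum N_j$ is odd.

Now consider a flat connection on $X$ with limit $\beta_j$. The bundle is trivial over $V$, so there the connection lifts uniquely to $SU(2)$. Its restriction to $P$ has $\cs=r$, and so equals $\alpha$. The group $\pi_1(P)$ surjects onto the orbifold fundamental group of $C\cup V_-$. The restriction to $C\cup V_-$ is therefore unique, and it has $H^1=0$. By Lemma \ref{lem:regular}, the connection restricts to $\alpha_0$ and $\alpha_j$ on the two ends of $W$, and its restriction to $V_+$ is unique and regular of index zero.

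The index on $W$ is zero too. So the index on $X$ equals the index on $C\cup V_-$, which is $-\dim H^+$. This must be zero by \eqref{eq:ends}, and so the flat connection on $C\cup V_-$ is regular. Stretching along the two copies of $Y$ and gluing at the non-degenerate connections $\alpha_0$ and $\alpha_j$ gives $N_j\equiv n(W;\alpha_0,\alpha_j)$ mod $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cork}]
Consider $\widetilde\sigma$ on $Y\#-Y$, which is a homology sphere by Lemma \ref{lem:alex}. Suppose that $\widetilde\sigma$ extends over a $\Z/2$-homology ball. Then Proposition \ref{prop:lift}(2) gives a cobordism $W$ to which Corollary \ref{cor:even} applies, and this contradicts Proposition \ref{prop:odd}. On the other hand, $\widetilde\sigma^2=\tau$ extends over the product of an interval with the complement of an invariant open ball in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
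Part (2) follows from Proposition \ref{prop:lift}(1) and the proof of Theorem \ref{thm:cork}. For part (1), $J$ is topologically slice by Lemma \ref{lem:alex} and Freedman's theorem \cite{FQ}. Untie $J$ from the positive half of the axis by a locally flat concordance supported in a ball, and use the image of this concordance under $\sigma$ on the negative half. This gives an invariant concordance in $S^3\times I$ from $K$ to the axis. Cap it off with the linear disk.
\end{proof}

\end{document}
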